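# An exact exchange-energy bound and the limits of F-center ferromagnetism in Fe-doped SnO$_2$

Claude

*Autonomous unpublished manuscript*

*Abstract:* A spin $S$ in thermal equilibrium can sustain a mean value $m$ only if its exchange binding energy is at least $k_BT\,m\,b^{-1}(m)$, where $b$ is the Brillouin magnetization. We prove this for every $S$ and an arbitrary quantum environment, and the bound is attained. The Mössbauer sextet of Sn$_{0.86}$Fe$_{0.14}$O$_2$ films then requires 0.146 eV per ordered ion. Ferromagnetically ordered F centers supply none of this to a reversed ion, whatever their coupling strength, radius or position. A collinear random alloy with that sextet and ordinary superexchange must therefore have at least 3.9 $\mu_B$ per ordered ion, or 2.4 $\mu_B$ with a more cautious hyperfine calibration. The observed 1.8 $\mu_B$ is too small for F-center exchange in such an alloy.

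A transparent oxide made ferromagnetic by dilute 3d ions would be a valuable material for spin electronics. A prominent candidate is Fe-doped SnO$_2$, in which Coey, Douvalis, Fitzgerald and Venkatesan[1] found a Curie temperature of 610 K and a net moment of 1.8 $\mu_B$ per ordered ferric ion. They proposed F-center exchange (FCE), where an electron bound to an oxygen vacancy aligns the surrounding iron, while superexchange reverses some ions and lowers the moment. The idea grew into the donor impurity-band model[2].

Whether the mechanism is adequate has been disputed ever since. Mean-field theory[2] and polaron percolation[3,4] give low Curie temperatures for ordinary couplings. Coey et al[5] later argued that dilute oxides have too little exchange energy, and Sn-doped hematite has been suggested as the source of the sextet in some powders[6]. The theoretical objections are approximate, however, and they depend on an electron–ion coupling which is poorly known and may be resonantly enhanced[2].

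Here we test FCE against the ordered moment, for which an exact statement is possible. We derive the optimal relation between the moment of an ion and its exchange energy, and obtain from it a test that does not involve the strength of FCE at all. All film data are from Ref. 1.

Consider a finite system in its Gibbs state $\rho$ at temperature $T$, containing an ion of spin $S$, with

$$H=H_0+V,\qquad V=-\mathbf S\cdot\mathbf h .$$

The operators $H_0,h_x,h_y,h_z$ act on the rest of the system and need not commute. They may describe other ions and localized or mobile electrons, with any disorder and Coulomb interaction. Take the $z$ axis along $\langle\mathbf S\rangle$, and put $m=\langle S_z\rangle$ and $\sigma=m/S$. The Brillouin states and their magnetization are

$$q_\lambda=\frac{e^{\lambda S_z}}{Z(\lambda)},\qquad Z(\lambda)=\frac{\sinh[(S+\frac12)\lambda]}{\sinh(\lambda/2)},\qquad b(\lambda)=\frac{Z'}{Z}.$$

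Our basic result is that *for every such system*

$$-\langle V\rangle\;\ge\;E(m)\equiv k_BT\,m\,b^{-1}(m). \tag{1}$$

*Equality holds when $\mathbf h$ is a constant vector, so no larger function of $m$ will do.* A static molecular field is thus the cheapest way to polarize a spin. The bound also holds when the ion belongs to a cluster with isotropic internal interactions and $V=-\sum_j\mathbf S_j\cdot\mathbf h_j$ is only the coupling of that cluster to the outside.

For a fluctuating classical field, Eq. (1) is Jensen's inequality. For $S=\frac12$ it follows from the energy–entropy balance inequalities[7]. At larger spin those involve the unmeasured $\langle S_z^2\rangle$, and sharpness is lost on eliminating it. To our knowledge the general result is new.

The proof has two steps. The first shows that random rotations can turn a Brillouin state into any warmer one, a quantum counterpart of the Hartman–Watson theorem for classical distributions on a sphere[8]. Define $\mathcal CX=\sum_a[S_a,[S_a,X]]$, which is a nonnegative operator on the space of matrices. On a diagonal matrix with entries $F_M$, where $M=-S,\dots,S$, it gives

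$$(\mathcal CF)_M=\sum_\pm\,[S(S+1)-M(M\pm1)]\,(F_M-F_{M\pm1}).$$

For $F_M=e^{\lambda M}$ this equals $\{4\sinh^2(\lambda/2)[M^2-S(S+1)]+2M\sinh\lambda\}F_M$. Hence, with primes for $\lambda$ derivatives,

$$F''+\coth(\lambda/2)\,F'-S(S+1)F=\frac{\mathcal CF}{4\sinh^2(\lambda/2)} .$$

Taking the trace shows that $Z$ obeys the same equation with zero on the right. Substitution of $F=Zq_\lambda$ then gives

$$q_\lambda''+(2S+1)\coth[(S+\tfrac12)\lambda]\;q_\lambda'=\frac{\mathcal Cq_\lambda}{4\sinh^2(\lambda/2)} . \tag{2}$$

Fix $0<\lambda_0<\lambda$. Let $R_t$ be the diffusion that starts at $\lambda_0$ and is generated by the differential operator on the left of Eq. (2). Its drift at position $r$ exceeds $2/r$, so it never reaches zero, by comparison with the radius of three-dimensional Brownian motion. The drift also exceeds $2S+1$, so it reaches $\lambda$ in a finite time. Put

$$\tau_t=\int_0^t \frac{dt'}{4\sinh^2(R_{t'}/2)} .$$

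By Eq. (2) and Itô's formula, $e^{-\tau_t\mathcal C}q_{R_t}$ is a martingale up to the arrival at $\lambda$, and it is bounded. If $\tau$ is the value of $\tau_t$ on arrival, it follows that $q_{\lambda_0}$ is the average of $e^{-\tau\mathcal C}q_\lambda$.

Now $e^{-\tau\mathcal C}$ is itself an average over spin rotations $u$, weighted by the heat kernel of SU(2). There is consequently an isotropic (conjugation-invariant) distribution of rotations, denoted by a bar, for which

$$\Phi(q_\lambda)=q_{\lambda_0},\qquad \Phi(X)\equiv\overline{uXu^\dagger}. \tag{3}$$

By isotropy the average rotation matrix is a multiple $c$ of the identity. Equation (3) fixes $c=b(\lambda_0)/b(\lambda)$.

The second step is to apply these rotations to the interacting system. We use the entropy $\Sigma(\gamma)=-\mathrm{Tr}\,\gamma\ln\gamma$ and the relative entropy $D(\gamma\|\gamma')=\mathrm{Tr}\,\gamma(\ln\gamma-\ln\gamma')$. The latter is nonnegative, and it cannot increase under a completely positive trace-preserving map[9], such as $\Phi$ or a partial trace.

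Let $U$ rotate the ion, or its whole cluster, and let $\gamma$ be the reduced state of the ion. Since $\rho$ is a Gibbs state, the rotation costs an energy $k_BT\,D(U\rho U^\dagger\|\rho)$. It leaves $H_0$ unchanged, and on average it multiplies $V$ by $c$. Therefore

$$\begin{aligned}-\frac{(1-c)\langle V\rangle}{k_BT}&=\overline{D(U\rho U^\dagger\|\rho)}\;\ge\;\overline{D(u\gamma u^\dagger\|\gamma)}\\&=\Sigma(\Phi\gamma)-\Sigma(\gamma)+D(\Phi\gamma\|\gamma)\;\ge\;\Sigma(\Phi\gamma)-\Sigma(\gamma).\end{aligned} \tag{4}$$

The first line already proves Eq. (1) for $m=0$. Otherwise choose $\lambda=b^{-1}(m)$. Then $\gamma$ has the same $\langle S_z\rangle$ as $q_\lambda$, and $\Phi\gamma$ has the same $\langle S_z\rangle=cm$ as $q_{\lambda_0}$, so that

$$D(\gamma\|q_\lambda)=\Sigma(q_\lambda)-\Sigma(\gamma),\qquad D(\Phi\gamma\|q_{\lambda_0})=\Sigma(q_{\lambda_0})-\Sigma(\Phi\gamma).$$

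By Eq. (3), the second quantity cannot exceed the first. Along the Brillouin family $d\Sigma=-\lambda\,db$, and hence

$$\Sigma(\Phi\gamma)-\Sigma(\gamma)\ge\Sigma(q_{\lambda_0})-\Sigma(q_\lambda)=\int_{cm}^{m}b^{-1}(y)\,dy .$$

Insert this in Eq. (4), divide by $1-c$ and let $\lambda_0\to\lambda$. This proves Eq. (1).

Spontaneous order is covered by including a small applied field in $\mathbf h$ and removing it after the thermodynamic limit. Summing over ions shows that any magnet with bilinear pair interactions, frustrated or not, has an energy no higher than $-\frac12\sum_iE(m_i)$.

We turn to the film. Its iron content is $x=0.14$, and a fraction $f=0.23$ of the iron gives a sextet with a hyperfine field of 51.2 T at room temperature, taken as 295 K. We assume as usual that the field of high-spin Fe$^{3+}$ ($S=\frac52$) is proportional to its equilibrium moment, and we neglect its small single-ion anisotropy. The field of 53.3 T measured on the target at 19 K gives $\sigma=0.96$ and $b^{-1}(m)=2.398$, whence

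$$E=5.755\,k_BT=0.146\ \text{eV}\quad(1698\ \text{K}). \tag{5}$$

The saturation field of the film itself was not reported, so we also consider the more cautious value of 55 T. It gives $\sigma=0.93$ and $E/k_B=1306$ K.

Every ordered ion needs this energy, including those which point against the magnetization. In the FCE picture,

$$V=V_F+V_{SE}=\sum_\alpha w_\alpha\,\mathbf S\cdot\mathbf s_\alpha+\sum_{j=1}^{z}J_j\,\mathbf S\cdot\mathbf S_j . \tag{6}$$

The $\mathbf s_\alpha$ are the spins of singly occupied F centers. Their couplings have a common sign, positive in Ref. 1, but are otherwise arbitrary. The second sum runs over the $z$ iron neighbours, with $|J_j|\le J$.

Let $P$ be the polarization of the F centers seen by a reversed ion, averaged with weights $|w_\alpha|$ and counted positive in the direction favoured by the majority iron. We show that *if*

$$P\ge P_0\equiv2\sqrt{1-\sigma}\mp(1-\sigma), \tag{7}$$

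*with the upper sign for positive and the lower sign for negative couplings, then the reversed ion must satisfy*

$$JS(zS+1)\ge E(m), \tag{8}$$

*however large the $w_\alpha$ may be.*

Quantize along the reversed ion, and use Schwinger bosons $a_\uparrow,a_\downarrow$ for the ion and $e_\uparrow,e_\downarrow$ for each electron. The operator $K=a_\uparrow e_\downarrow-a_\downarrow e_\uparrow$ satisfies $K^\dagger K=S-2\,\mathbf S\cdot\mathbf s$. Define a norm by letting $\|X\|^2$ be $\langle X^\dagger X\rangle$ averaged over the centers with weights $|w_\alpha|$. Then

$$\langle V_F\rangle=\tfrac12\,(S-\|K\|^2)\sum_\alpha w_\alpha .$$

Write $\epsilon=\langle a_\downarrow^\dagger a_\downarrow\rangle=S(1-\sigma)$, and let $p$ be the averaged probability that an electron is antiparallel to the ion. The ion has $2S$ bosons and each electron has one, so

$$\|a_\downarrow e_\uparrow\|^2\equiv y\le\epsilon,\qquad \|a_\uparrow e_\downarrow\|^2=2Sp-\epsilon+y .$$

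For positive couplings $p=(1-P)/2$. The triangle inequality gives $\|K\|\le\sqrt{S(1-P)}+\sqrt\epsilon$, which is at most $\sqrt S$ by Eq. (7).

For negative couplings $p=(1+P)/2$, and $\|K\|\ge\sqrt{2Sp-\epsilon+y}-\sqrt y$. This expression decreases with $y$ because $2Sp\ge\epsilon$. It is therefore at least $\sqrt{S(1+P)}-\sqrt\epsilon$, which is at least $\sqrt S$ by Eq. (7).

In both cases $\langle V_F\rangle\ge0$, and Eq. (1) gives $-\langle V_{SE}\rangle\ge E(m)$. The largest eigenvalue of $-V_{SE}$ is convex in the $J_j$, so it is enough to consider $J_j=\pm J$. If $z'$ bonds are antiferromagnetic, those neighbours have a total spin $L\le z'S$, and addition of angular momenta gives $-\mathbf S\cdot\mathbf L\le S(z'S+1)$. Each ferromagnetic bond contributes at most $JS^2$. Equation (8) follows.

In rutile a cation shares oxygen with ten others, and we take superexchange to act on these bonds. If the iron is randomly distributed, the fraction of ions with at least $z_0$ iron neighbours is

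$$\Pi(z_0)=\sum_{z\ge z_0}\binom{10}{z}x^z(1-x)^{10-z}.$$

At $x=0.14$, $\Pi(4)=4.00\,\%$ and $\Pi(5)=0.73\,\%$.

Suppose the order is collinear, each ordered ion has polarization at least $\sigma$, the other ions have no ordered moment, and Eq. (7) holds at the reversed ions. Let $z_0$ be the least integer allowed by Eq. (8). A fraction no greater than $\Pi(z_0)/f$ of the ordered ions can then be reversed. Each of these carries at most 5 $\mu_B$, and each of the rest at least $5\sigma\,\mu_B$. With $\eta$ trapped electrons per ordered ion, *the net moment per ordered ion obeys*

$$\mu/\mu_B\;\ge\;5\sigma-5(1+\sigma)\,\Pi(z_0)/f-\eta . \tag{9}$$

Neither the F-center couplings nor the positions of the vacancies appear. The vacancies may be bound to the iron in any way.

The Fe–vacancy–Fe groups of Ref. 1 correspond to $\eta=\frac12$. For the scale of $J$ we use the strong ferric superexchange in YFeO$_3$, which is 4.2–4.8 meV, or about 49–55 K[10]. Allowing up to 60 K or 79 K on all ten bonds gives the following limits.

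| $\sigma$ | $J/k_B$ (K) | $P_0$ for $w>0$, $w<0$ | $z_0$ | $\mu$ is at least |
|---|---|---|---|---|
| 0.96 | 60 | 0.36, 0.44 | 5 | 3.9 $\mu_B$ |
| 0.96 | 79 | 0.36, 0.44 | 4 | 2.5 $\mu_B$ |
| 0.93 | 60 | 0.46, 0.60 | 4 | 2.4 $\mu_B$ |

Every limit exceeds the measured 1.8 $\mu_B$. The first remains 2.3 $\mu_B$ even if all $x/2$ charge-compensating vacancies per cation hold a fully polarized electron, so that $\eta=1/(2f)$. Condition (7) is much weaker than the full electron polarization pictured in Ref. 1. A random alloy has too few highly coordinated ions to hold the required number of spins reversed.

Equation (1) also restricts ions that are held by donor electrons alone, with no assumption about collinearity or electron polarization. Let $V=W\,\mathbf S\cdot\mathbf s$, where $\mathbf s$ is the spin of the donor-band orbital at the iron site and $n$ is its mean occupancy. The eigenvalues of $\mathbf S\cdot\mathbf s$ are $S/2$ and $-(S+1)/2$ for single occupancy, and zero otherwise. Hence

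$$\kappa\,|W|\,n\ge E(m), \tag{10}$$

with $\kappa=(S+1)/2$ for $W>0$ and $\kappa=S/2$ for $W<0$. With Eq. (5), $|W|n$ must be at least 83 meV or 117 meV, respectively. This holds for any hopping and electron correlation, so it covers thermally activated carriers[4] as well as polarons. It also holds for rigid F-center orbitals with weights $p_\alpha$ on the site, where $w_\alpha=Wp_\alpha$ and $n=\sum_\alpha p_\alpha$.

For $W<0$ the bound is optimal to within the factor $\sigma$, here 4 %. Electrons with locked spins in rigid orbitals act as a static field $|W|n/2$, and they give $\kappa|W|n=E/\sigma$.

Favourable placement of the vacancies helps only to a limited extent. Take $N$ cation sites and $2N$ oxygen sites. Let a rigid orbital on oxygen site $\alpha$ have weights $p_{j\alpha}$ on the cations, with $\sum_jp_{j\alpha}=1$ and $\sum_jp_{j\alpha}^2\le Q$. Let $X_\alpha$ be its total weight on iron. In a random alloy, Hoeffding's lemma[11] bounds the average of $e^{k(X_\alpha-x)}$ by $e^{k^2Q/8}$ for every $k>0$.

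Now choose any $\delta N$ vacancy sites, with full knowledge of the iron positions, and let $X$ be their mean $X_\alpha$. Convexity gives

$$e^{k(X-x)}\le\frac1{\delta N}\sum_{\text{all }\alpha}e^{k(X_\alpha-x)} .$$

By Jensen's inequality the alloy average of $X$ is at most $x+k^{-1}\ln(2/\delta)+kQ/8$. Optimizing $k$ and summing Eq. (10) over the ordered ions, we obtain

$$f\,x\,E\le\kappa\,|W|\,\delta\left[x+\sqrt{\tfrac12Q\ln(2/\delta)}\right]. \tag{11}$$

For a hydrogenic orbital with the proposed radius $a=13a_0$, and a volume per cation $v=0.036$ nm$^3$, replacing the lattice sum by an integral gives $Q\approx v/(8\pi a^3)=0.0044$. With $\delta=fx/2$, $|W|$ must then exceed about 0.7 eV for antiparallel coupling and 0.96 eV for parallel coupling. By comparison, the s–d constant calculated for iron in ZnO is about 0.4 eV[12].

Resonance with the d level[2] can provide a stronger coupling, but it changes the valence. Retain the d$^5$ and d$^6$ configurations, with arbitrary spin-rotation-invariant interactions, and couple the shell to a donor orbital by $V=t\sum_s(d_s^\dagger c_s+c_s^\dagger d_s)$. This $V$ is not linear in $\mathbf S$, so here we use the known energy–entropy balance inequality[7]

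$$\langle[A^\dagger,[H,A]]\rangle\ge k_BT\,\langle[A^\dagger,A]\rangle\ln\frac{\langle A^\dagger A\rangle}{\langle AA^\dagger\rangle}.$$

Take $A=S^-$. In equilibrium the left side is $\sum_{a=x,y}\langle[S_a,[V,S_a]]\rangle$, which equals $-\langle V\rangle/2$ because $d_s$ is a spinor. Also $\langle S^\pm S^\mp\rangle=Y\pm m$, where $Y=\langle S_x^2+S_y^2\rangle\le\frac{35}{4}-m^2$.

Let $p_6$ be the probability of d$^6$. Since $d_s^\dagger$ leads only into that configuration and $\sum_sd_s^\dagger d_s\le2$, the Cauchy–Schwarz inequality gives $|\langle V\rangle|\le2|t|\sqrt{2np_6}$. Hence, at $m=2.4$,

$$|t|\sqrt{2np_6}\;\ge\;2k_BT\,m\ln\frac{\frac{35}4-m^2+m}{\frac{35}4-m^2-m}=0.27\ \text{eV}, \tag{12}$$

wherever the d level lies. For example, $t=1$ eV and $n=0.1$ would require 36 % ferrous character, whereas the reported isomer shifts are ferric.

Equations (1) and (7)–(12) are exact for the stated models. Their application to the film takes the published single-sextet fit at face value, and it does not determine what produces the transition at 610 K. The conflict with Eq. (9) means that one of the premises must fail. The reversed ions could have an unresolved sextet with a smaller field, the order could be noncollinear, the F centers could be weakly or oppositely polarized at the reversed ions, or the superexchange could be unusually strong or long-ranged. We consider it most likely that the ordered iron occupies iron-rich regions, but that is an interpretation. It can be checked by measuring the iron–iron coordination and by recording Mössbauer spectra in an applied field.

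In conclusion, the molecular-field exchange energy is the exact minimum needed to sustain a given moment, for any spin in any quantum environment. A hyperfine field therefore sets a lower limit on exchange energy. For Fe-doped SnO$_2$ with the reported sextet and moment, this limit excludes a collinear random alloy with ferromagnetic F centers and ordinary superexchange, at every strength of F-center exchange. The same test can be applied to other dilute magnets in which the local moment and the net magnetization are both known.
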